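\documentclass[journal,english]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks

\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Jc}{{\mathcal J}}
\newcommand{\Wc}{{\mathcal W}}
\newcommand{\qsf}{{\mathsf q}}
\newcommand{\Bsf}{{\mathsf B}}
\newcommand{\Ksf}{{\mathsf K}}
\newcommand{\Msf}{{\mathsf M}}
\newcommand{\Nsf}{{\mathsf N}}
\newcommand{\Rsf}{{\mathsf R}}
\newcommand{\Ru}{\Rsf^{\star}_{\mathrm u}}
\newcommand{\Rach}{\Rsf_{\mathrm{ach}}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}

\title{A Short Proof of the Fundamental Limits of Decentralized Data Shuffling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In decentralized data shuffling, $\Ksf$ workers with limited storage repeatedly redistribute a dataset among themselves over a broadcast link. For uncoded storage, Wan, Tuninetti, Ji, Caire and Piantanida determined the optimal worst-case load to within a factor of $3/2$, and determined it exactly when the storage is large or $\Ksf\le4$. Their converse bound, and its later simplification by Krishnan, Natarajan and Lalitha, rest on an entropy inequality proved by induction over the subsets of workers.

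This paper shows that the inequality is not needed. One application of the chain rule along a random ordering of the workers gives the same bound. The factor $\Ksf/(\Ksf-1)$ that separates it from the centralized bound appears because the first worker already knows its own message. Short proofs of the achievable bounds are also given, so that the whole result is obtained from first principles.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{D}{istributed} learning algorithms often reassign the training data to the computing nodes (workers) between passes. Moving the data is expensive. If the workers have spare storage, coding lets one transmission serve several of them, and the basic question is how the load decreases as the storage grows.

\subsection{Centralized Data Shuffling}
Coded shuffling was introduced in~\cite{lee}, with a master that holds the dataset and makes all transmissions. For uncoded storage, Attia and Tandon~\cite{attia} proved a converse bound by averaging over cyclic shuffles. Elmahdy and Mohajer~\cite{elmahdy} gave a scheme that meets it.

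\subsection{Decentralized Data Shuffling}
Wan, Tuninetti, Ji, Caire and Piantanida~\cite{wan} studied the problem in which only the workers transmit. Their central result is a converse bound equal to $\Ksf/(\Ksf-1)$ times the centralized optimum. They also gave three schemes, called A, B and~C, which together come within a factor of $3/2$ of this bound.

The proof of the converse in~\cite{wan} adapts the method of Li, Maddah-Ali, Yu and Avestimehr~\cite{li}. A conditional entropy bound is established for every subset of workers by induction on its size. The result is averaged over derangements, and a linear program is then solved. The simplest proof we are aware of is that of Krishnan, Natarajan and Lalitha~\cite{krishnan}. They deduce the bound from a general converse for data exchange (see also~\cite{yuli}), and that converse is again proved by induction in the manner of~\cite{li}.

\subsection{Relation to Index Coding and Distributed Computing}
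Ordering the receivers and letting them decode one after another is the idea behind the acyclic bound of index coding~\cite{baryossef}. Averages of this bound over orderings were used for caching in~\cite{wtp,yma} and, with cyclic orderings, in~\cite{macc}. An ordering bound for distributed computing appears in~\cite{woolsey}. The argument closest to ours is the centralized one of~\cite{attia} (see also~\cite{elmahdy}), from which we take the idea of choosing a cyclic shuffle that follows the ordering. Leaving out a node's own message is a familiar step in cut-set bounds; see, e.g.,~\cite{kiamari}.

\subsection{Contributions}
\begin{enumerate}
\item {\it A direct proof of the converse.}
The new observation is that the $\Ksf$ rotations of an ordering define the same cyclic shuffle, while each of them allows a different message to be left out. With this observation the centralized argument yields the full decentralized bound. No induction, general data exchange bound or linear program is used.

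\item {\it Short proofs of achievability.}
The coding ideas here are those of~\cite{wan}, and Scheme~A is unchanged. We restate Schemes~B and~C as rules that apply directly to every permutation. This removes the reduction to centralized subproblems from both schemes, and the case-by-case tracking of sub-pieces from Scheme~C.

\item {\it The case of five workers.}
One of the refined gaps stated in~\cite{wan} needs a slightly better scheme when $\Ksf=5$. We supply it (see Remark~\ref{rem:five}).
\end{enumerate}

\subsection{Paper Organization}
Section~\ref{sec:model} defines the problem, and Section~\ref{sec:cen} recalls two storage structures from the centralized setting. Section~\ref{sec:main} states the results. Section~\ref{sec:converse} proves the converse and depends on no construction. Section~\ref{sec:ach} proves achievability and optimality. Section~\ref{sec:concl} concludes.

\subsection{Notation Convention}
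We write $[a:b]=\{a,\ldots,b\}$ and $[n]=[1:n]$. The symbol $\oplus$ is addition of binary strings modulo two, and $0$ also denotes an all-zero string. Entropies are in bits.

\section{System Model}
\label{sec:model}
We use the model of~\cite{wan}. There are $\Ksf\ge2$ workers and $\Nsf=\Ksf\qsf$ data units of $\Bsf$ bits each. All bits are independent and uniform. Each worker can store $\Msf\Bsf$ bits, where $\qsf\le\Msf\le\Nsf$.

At each time $t=0,1,\ldots$ the units are partitioned into batches $\Ac^t_1,\ldots,\Ac^t_{\Ksf}$ of size $\qsf$. Worker $k$ is the {\it owner} of the units in $\Ac^t_k$ and of their bits. Its storage $Z^t_k$ must contain these units. The storage is {\it uncoded}: $Z^t_k$ consists of at most $\Msf\Bsf$ bits of the dataset, whose positions depend only on the partitions up to time $t$.

\paragraph*{Initialization}
The contents $Z^0_k$ are chosen freely, subject to these conditions.

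\paragraph*{Data Shuffling Phase}
At time $t\ge1$ the new partition is revealed. Each worker $k$ broadcasts a function $X^t_k$ of $Z^{t-1}_k$, and the function may depend on the shuffle. Worker $k$ must recover its new batch from $Z^{t-1}_k$ and all the messages. The load of the shuffle is $\sum_k H(X^t_k)/\Bsf$.

\paragraph*{Storage Update Phase}
Worker $k$ then computes $Z^t_k$ from $Z^{t-1}_k$ and the messages.

\paragraph*{Objective}
The worst-case load of a scheme is the supremum of its load over all times and all sequences of partitions. Its infimum over all schemes and all $\Bsf$ is denoted by $\Ru$. Two schemes can be run side by side on two parts of each unit (memory-sharing), so the lower convex envelope of any set of achievable storage-load pairs is an upper bound on $\Ru$.

\section{Relevant Results for Centralized Data Shuffling}
\label{sec:cen}
For $m\in[\Ksf]$ let
\begin{equation}
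r(m):=\frac{\Ksf}{\Ksf-1}\cdot\frac{\Ksf-m}{m},
\label{eq:r}
\end{equation}
and extend $r$ to the real interval $[1,\Ksf]$ by linear interpolation. The function $r$ is convex and decreasing, because $1/m$ is. When a master makes all transmissions, the optimal worst-case load under uncoded storage is~\cite{attia,elmahdy}
\begin{equation}
\Rsf^{\star}_{\mathrm{cen}}=\frac{\Ksf-1}{\Ksf}\,\qsf\,r(\Msf/\qsf).
\label{eq:cen}
\end{equation}
We use~\eqref{eq:cen} only in Corollary~\ref{cor:cost}. Our achievable schemes use the two storage structures of~\cite{attia} and a reduction from~\cite{elmahdy}, which we now describe in full.

\paragraph*{Fixed-Label Storage}
Fix $g\in[\Ksf]$. Cut each unit into equal sub-blocks labeled by the $g$-subsets of $[\Ksf]$. Worker $k$ stores its batch and all sub-blocks whose label contains $k$, so that $\Msf/\qsf=1+g(\Ksf-1)/\Ksf$. After a shuffle it keeps its new batch and the same labeled sub-blocks.

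\paragraph*{Owner-Based Storage}
Fix $m\in[\Ksf]$. Cut each unit into $\binom{\Ksf-1}{m-1}$ equal sub-blocks, one for each $m$-set $\Wc\subseteq[\Ksf]$ containing its owner. The sub-block is stored by exactly the workers in $\Wc$. A worker stores a fraction $(m-1)/(\Ksf-1)$ of each unit it does not own, so $\Msf/\qsf=m$.

When a unit passes from $u$ to $v\ne u$, worker $v$ stores all of it, and $u$ keeps just the part that $v$ had before. This exchanges $u$ and $v$ in every set $\Wc$, and so restores the structure.

\paragraph*{Reduction to $\qsf=1$}
For each unit, draw an edge from its new owner to its old owner. This gives a $\qsf$-regular bipartite multigraph, which by Hall's theorem is a union of $\qsf$ disjoint perfect matchings. We can deliver each matching separately. It therefore suffices to treat the case where each worker $a$ wants one unit, currently owned by $\pi(a)$, for an arbitrary permutation $\pi$ of $[\Ksf]$, and to multiply the load by $\qsf$.

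\section{Main Results}
\label{sec:main}
The following statements contain Theorems~1--6 of~\cite{wan} and their corollaries, subject to the correction in Remark~\ref{rem:five}.

\begin{thm}[Converse]
\label{thm:conv}
For all $\Ksf$, $\qsf$ and $\Msf$,
\[
\Ru\ge\qsf\,r(\Msf/\qsf).
\]
\end{thm}

\begin{thm}[Achievability]
\label{thm:ach}
The following pairs $(\Msf/\qsf,\Rsf/\qsf)$ are achievable with uncoded storage:
\begin{itemize}
\item Scheme A: $(1,\Ksf)$, and
$\big(1+g\frac{\Ksf-1}{\Ksf},\frac{\Ksf-g}{g}\big)$ for $g\in[\Ksf]$;
\item Scheme B: $(m,r(m))$ for $m\in\{\Ksf-2,\Ksf-1\}$, $m\ge1$;
\item Scheme C: $\big(2,\frac43r(2)\big)$ for $\Ksf\ge3$, and $\big(2,\frac{58}{45}r(2)\big)$ for $\Ksf=5$.
\end{itemize}
\end{thm}

Let $\Rach\ge\Ru$ be the load obtained from these pairs by memory-sharing.

\begin{thm}[Exact and Order Optimality]
\label{thm:opt}
If $\Msf=\qsf$, or $\Msf\ge(\Ksf-2)\qsf$, or $\Ksf\le4$, then $\Ru=\Rach=\qsf\,r(\Msf/\qsf)$. If $\Ksf\ge5$ and $m\le\Msf/\qsf\le m+1$ with $m\in[\Ksf-3]$, then $\Rach\le\gamma\,\qsf\,r(\Msf/\qsf)$, where
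\[
\gamma=\begin{cases}
\frac43, & m=1,\\[2pt]
\frac32-\frac1{\Ksf}, & m=2,\\[2pt]
1-\frac1{\Ksf}+\frac1{m-1}, & m\in[3:\Ksf-3].
\end{cases}
\]
In particular, the two bounds are always within a factor of $3/2$.
\end{thm}

Put $\gamma=1$ in the cases of exact optimality. Comparison with~\eqref{eq:cen} gives the price of having no master.

\begin{cor}
\label{cor:cost}
For all $\Ksf$, $\qsf$ and $\Msf$,
\[
\frac{\Ksf}{\Ksf-1}\Rsf^{\star}_{\mathrm{cen}}\le\Ru\le\frac{\gamma\Ksf}{\Ksf-1}\Rsf^{\star}_{\mathrm{cen}}\le2\Rsf^{\star}_{\mathrm{cen}}.
\]
\end{cor}

\begin{rem}[Five Workers]
\label{rem:five}
\rm
For $\Ksf=5$ and $m=2$ the value of $\gamma$ is $13/10$, as in~\cite[Thm.~6]{wan}. The combined scheme of~\cite{wan} gives only $4/3$ at $\Msf=2\qsf$. Example~3 of that paper does better for a $5$-cycle, but does not cover the other shuffles. The pair with $58/45<13/10$ in Theorem~\ref{thm:ach} closes this case. It is not needed for the factor $3/2$.
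\end{rem}

\section{Proof of Theorem~\ref{thm:conv}: Converse Bound}
\label{sec:converse}
Fix a scheme with worst-case load $\Rsf$, and fix the partition at time $0$. Let $D_k$ denote the data owned by worker $k$ at that time, and $Z_k$ its storage. Neither depends on the next shuffle.

\subsection{One Ordering of the Workers}
Let $\sigma=(\sigma_1,\ldots,\sigma_{\Ksf})$ be an ordering of the workers. Consider the cyclic shuffle in which $\sigma_{j-1}$ wants $D_{\sigma_j}$ for $j\in[2:\Ksf]$, and $\sigma_{\Ksf}$ wants $D_{\sigma_1}$. Let $X_1,\ldots,X_{\Ksf}$ be the messages for this shuffle, and put
\[
Y=(X_k:k\ne\sigma_1),\qquad Z_{<j}=(Z_{\sigma_1},\ldots,Z_{\sigma_{j-1}}).
\]
For $j\ge2$ the pair $(Y,Z_{<j})$ determines all the messages, since $X_{\sigma_1}$ is a function of $Z_{\sigma_1}$. It also contains the storage of $\sigma_{j-1}$, so it determines $D_{\sigma_j}$. Since $D_{\sigma_j}$ is part of $Z_{\sigma_j}$,
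\[
H(D_{\sigma_j}|Z_{<j})=I(Y;D_{\sigma_j}|Z_{<j})\le I(Y;Z_{\sigma_j}|Z_{<j}).
\]
By the chain rule, the terms on the right add up to at most $H(Y)$. Hence
\begin{equation}
\sum_{j=2}^{\Ksf}H(D_{\sigma_j}|Z_{<j})\le\sum_{k\ne\sigma_1}H(X_k).
\label{eq:chain}
\end{equation}

\subsection{Averaging over the Orderings}
Now let $\sigma$ be uniformly random, and take expectations in~\eqref{eq:chain}.

The $\Ksf$ rotations of an ordering give the same shuffle, and hence the same messages. Each message is omitted for exactly one rotation. So the right side has mean at most $\frac{\Ksf-1}{\Ksf}\Rsf\Bsf$.

Since the storage is uncoded, the left side counts the bits whose owner comes first among the workers storing that bit, but is not $\sigma_1$. A bit $x$ stored by $w_x$ workers is thus counted with probability $1/w_x-1/\Ksf$. Therefore
\begin{equation}
\Rsf\ge\frac{\Ksf}{(\Ksf-1)\Bsf}\sum_x\Big(\frac1{w_x}-\frac1{\Ksf}\Big)
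=\frac{\qsf}{\Nsf\Bsf}\sum_x r(w_x),
\label{eq:avg}
\end{equation}
where $x$ runs over the $\Nsf\Bsf$ bits of the dataset.

The workers store at most $\Ksf\Msf\Bsf$ bits in total, so the average of $w_x$ is at most $\Msf/\qsf$. As $r$ is convex and decreasing, Jensen's inequality gives $\Rsf\ge\qsf\,r(\Msf/\qsf)$. This proves Theorem~\ref{thm:conv}.\hfill$\blacksquare$

\subsection{Discussion}
\begin{enumerate}
\item If the right side of~\eqref{eq:chain} is replaced by the entropy of a master's message, the same averaging gives the centralized converse of~\cite{attia}. The omitted message is the only difference between the two bounds.

\item The proof bounds the mean load over the $(\Ksf-1)!$ cyclic shuffles, and not only the worst-case load. The final use of Jensen's inequality is as in~\cite{krishnan}.

\item The general converse of~\cite{krishnan} holds for every prescribed set of demands, and we do not reprove it. The shuffling problem lets us choose the demands to suit the ordering, and this is why a single chain suffices.
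\end{enumerate}

\section{Achievable Schemes for Decentralized Data Shuffling}
\label{sec:ach}
The storage and its update were described in Section~\ref{sec:cen}, so only the transmissions remain. We start with the basic step of device-to-device caching~\cite{ji}.

\begin{lem}
\label{lem:exchange}
Suppose that each of $n\ge2$ workers wants a string of $\ell$ bits known to the other $n-1$. Then $n\ell/(n-1)$ transmitted bits suffice.
\end{lem}
\begin{IEEEproof}
Cut each string into $n-1$ equal pieces, indexed by the workers who know it. Each worker sends the sum of the pieces that carry its index. Every other worker knows all terms of this sum except the one it wants.
\end{IEEEproof}

\subsection{Scheme A}
For the pair $(1,\Ksf)$, every worker broadcasts its batch.

For the other pairs, use fixed-label storage. Let $\Jc$ be a set of $g+1$ workers. Each $k\in\Jc$ wants the sub-blocks of its new batch labeled $\Jc\setminus\{k\}$, and the rest of $\Jc$ stores them. Applying Lemma~\ref{lem:exchange} to every such $\Jc$ delivers all missing sub-blocks, with load
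\[
\binom{\Ksf}{g+1}\cdot\frac{g+1}{g}\cdot\frac{\qsf}{\binom{\Ksf}{g}}=\qsf\,\frac{\Ksf-g}{g}.
\]

\subsection{Scheme B}
Here and in Scheme~C we use owner-based storage, with $\qsf=1$ and a permutation $\pi$ as in Section~\ref{sec:cen}.

\paragraph*{Case $m=\Ksf-1$}
Each worker lacks at most one sub-block of its new unit. It has $\Bsf/(\Ksf-1)$ bits and is stored by all other workers. Lemma~\ref{lem:exchange} gives load $\Ksf/(\Ksf-1)^2=r(\Ksf-1)$.

\paragraph*{Case $m=\Ksf-2$}
If $a$, $\pi(a)$ and $j$ are distinct, let $z_{a,j}$ be the sub-block of the unit wanted by $a$ that is stored by everyone except $a$ and $j$. Otherwise let $z_{a,j}=0$. Put
\[
V_j=\bigoplus_{a\in[\Ksf]}z_{a,j}.
\]
A worker $a\ne j$ knows every term of $V_j$ other than $z_{a,j}$, so it is enough to deliver all the $V_j$. If $\pi(a)\ne a$, then $a$ already knows $V_{\pi(a)}$, because $z_{a,\pi(a)}=0$.

If $\pi$ has no fixed point, each worker $a$ sends $V_{\pi(a)}$.

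If $\pi(s)=s$ for some $s$, then $s$ knows the $\Ksf-1$ strings $V_j$ with $j\ne s$. It lists them in any order and sends the $\Ksf-2$ sums of neighbors. Every worker $a$ with $\pi(a)\ne a$ knows one string in the list, and so recovers them all. The other workers need nothing. To deliver $V_s$, some worker $a\ne s$ sends $V_s\oplus z_{a,s}$, and a worker outside $\{a,s\}$ sends $z_{a,s}$.

Either way there are $\Ksf$ transmissions, and the load is $\Ksf/\binom{\Ksf-1}{2}=r(\Ksf-2)$.

\subsection{Scheme C}
Let $m=2$ and $\Ksf\ge3$. As in~\cite{wan}, we send three pieces in two sums, a device due to~\cite{thapa}.

If $a$, $\pi(a)$ and $b$ are distinct, let $y_{a,b}$ be the sub-block of the unit wanted by $a$ that is stored by $\pi(a)$ and $b$. Otherwise let $y_{a,b}=0$. Cut $y_{a,b}$ into thirds $y^1_{a,b},y^2_{a,b},y^3_{a,b}$.

\paragraph*{Transmission}
For each ordered pair $(a,b)$ of distinct workers, put
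\[
P=y^1_{a,b},\qquad Q=y^2_{b,a},\qquad S=y^3_{a,\pi(b)}.
\]
Then $P$ is known to $\pi(a)$ and $b$, $Q$ to $\pi(b)$ and $a$, and $S$ to $\pi(a)$ and $\pi(b)$. The rule is:
\begin{align}
&\pi(a)\text{ sends }P\oplus S,\text{ unless }\pi(a)\in\{a,b\};\label{eq:first}\\
&\pi(b)\text{ sends }Q\oplus S,\text{ unless }\pi(b)=a.\label{eq:second}
\end{align}

\paragraph*{Decoding}
If~\eqref{eq:second} is skipped then $Q=S=0$, so $Q\oplus S$ is always available. If~\eqref{eq:first} is skipped then $P=0$, and $b$ knows $S$, because either $S=0$ or $b=\pi(a)$. Thus $a$, who knows $Q$, obtains $S$ and then $P$. Likewise $b$, who knows $P$, obtains $S$ and then $Q$.

Now let $y_{a,c}$ be a sub-block that $a$ lacks. Its first third is $P$ for the pair $(a,c)$, and its second is $Q$ for $(c,a)$. Its last third is $S$ for $(a,\pi^{-1}(c))$, which is a pair of distinct workers since $c\ne\pi(a)$. Hence $a$ recovers $y_{a,c}$.

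\paragraph*{Load}
A worker moved by $\pi$ plays the role of $a$ in $\Ksf-2$ transmissions~\eqref{eq:first}, and of $b$ in $\Ksf-2$ transmissions~\eqref{eq:second}. For a fixed point these numbers are $0$ and $\Ksf-1$. With $f$ fixed points the total is
\begin{equation}
2\Ksf(\Ksf-2)-f(\Ksf-3).
\label{eq:count}
\end{equation}
Each transmission has $\Bsf/(3(\Ksf-1))$ bits, so the load is at most $\frac{2\Ksf(\Ksf-2)}{3(\Ksf-1)}=\frac43r(2)$.

\paragraph*{Case $\Ksf=5$}
We reduce the number of transmissions from $30$ to at most $29$, which gives load $\frac{29}{12}=\frac{58}{45}r(2)$. If $f\ge1$, this follows from~\eqref{eq:count}. Otherwise $\pi$ has a cycle $C$ of length $3$ or $5$.

For $a\in C$, the pair $(a,\pi^{-1}(a))$ has $Q=S=0$. It uses one transmission, namely $P_a:=y^1_{a,\pi^{-1}(a)}$, and this piece is stored by $\pi(a)$ and $\pi^{-1}(a)$. So each $c\in C$ knows $P_{\pi^{-1}(c)}$ and $P_{\pi(c)}$. Replace these $|C|$ transmissions by letting all but one $c\in C$ send $P_{\pi^{-1}(c)}\oplus P_{\pi(c)}$. As $|C|$ is odd, these sums link all the pieces $P_a$, $a\in C$, in a path. Each worker in $C$ knows one of the pieces, and so recovers them all.

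This completes the proof of Theorem~\ref{thm:ach}.\hfill$\blacksquare$

\subsection{Optimality Results}
For $m\in[\Ksf]$, let $\rho_m$ be the ratio of $\Rach$ to $\qsf\,r(m)$ at $\Msf=m\qsf$. We set $\rho_{\Ksf}=1$, since both quantities vanish there. On $[m,m+1]$ the function $r$ is linear and $\Rach$ is convex in $\Msf/\qsf$, so
\begin{equation}
\Rach\le\max\{\rho_m,\rho_{m+1}\}\,\qsf\,r(\Msf/\qsf).
\label{eq:interp}
\end{equation}
Theorems~\ref{thm:conv} and~\ref{thm:ach} give $\rho_m=1$ for every $m\in[\Ksf]$ that lies in $\{1,\Ksf-2,\Ksf-1,\Ksf\}$. For $\Ksf\le4$ these are all the values of $m$. With~\eqref{eq:interp}, this proves the exact statements of Theorem~\ref{thm:opt}.

For $m\in[2:\Ksf-1]$, mix Scheme~A at $g=m-1$ and at $g=m$, with weights $\frac{\Ksf-m}{\Ksf-1}$ and $\frac{m-1}{\Ksf-1}$. The storage is $m\qsf$, and the load divided by $\qsf$ is
\[
\frac{\Ksf-m}{\Ksf-1}\Big(\frac{\Ksf-m+1}{m-1}+\frac{m-1}{m}\Big)
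=\Big(\frac{m}{m-1}-\frac1{\Ksf}\Big)r(m).
\]
Hence $\rho_m\le1-\frac1{\Ksf}+\frac1{m-1}$, a bound that decreases with $m$.

Finally, Scheme~C gives $\rho_2\le\frac43$. It also gives $\rho_2\le\frac32-\frac1{\Ksf}$ for $\Ksf\ge5$, because $\frac43\le\frac32-\frac1{\Ksf}$ when $\Ksf\ge6$, and $\frac{58}{45}<\frac{13}{10}$. Substituting these bounds in~\eqref{eq:interp} yields the three values of $\gamma$. This proves Theorem~\ref{thm:opt}.\hfill$\blacksquare$

\section{Conclusions}
\label{sec:concl}
The converse bound for decentralized data shuffling follows from the chain rule along a cyclic shuffle, once the message of the first worker is left out and the starting point is averaged. Together with short descriptions of the three schemes, this gives a self-contained proof of the exact and order optimality results of~\cite{wan}. The argument does not determine the exact tradeoff for $\Ksf\ge5$ and $\qsf<\Msf<(\Ksf-2)\qsf$.

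\end{document}
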